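\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lmm}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\bfZ}{{\mathbf Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\fl}[1]{\Vert#1\Vert_{\rm fl}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.} }{\hfill{\it End of Proof}\par\medskip}

\begin{document}
\begin{center}
{\LARGE\bf The Algebra of Fluctuation of Quantum Spin Chains\\[4pt] with Finite Surface Energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
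\end{center}
\bigskip
\noindent
We prove the central limit theorem for non-commuting observables in the KMS state of every translationally invariant quantum spin chain for which the norms of the interaction terms crossing a bond are summable. The temperature is arbitrary and there is no restriction on many-body terms. The time evolution passes to the algebra of normal fluctuation, and the limit state is a KMS state at the same temperature. For pair interactions decaying like $r^{-\eta}$ this covers the whole range $\eta>2$. We show that both our decay condition on the interaction and our localization condition on the observables are optimal.

\section{Summary of Results}

D.~Goderis, A.~Verbeure and P.~Vets showed in \cite{GVV1,GV,GVV2} that, under suitable mixing, the fluctuations of the observables of a quantum spin system converge to Bose fields. These fields generate the algebra of normal fluctuation. T.~Matsui \cite{M1,M2} established the underlying central limit theorem (CLT) for Gibbs states of finite range interactions on a chain. The main theorem of \cite{M2} says that the microscopic time evolution then induces one on the algebra of fluctuation, and that the limit state is a KMS state. The last section of \cite{M2} leaves long range interactions open. For the analogous programme for locally interacting fermions, see \cite{JPP}.

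Consider a pair interaction decaying like $r^{-\eta}$. The KMS state is unique for $\eta>2$ by the theorem of H.~Araki and A.~Kishimoto \cite{Ar,Ki}, and uniqueness can fail for $\eta=2$ \cite{FS}. For $\eta>2$, Y.~Kimura and T.~Kuwahara \cite{KK} proved that correlations between two regions at distance $r$ decay like $r^{2-\eta}$, up to logarithms. Recently M.~Scandi and \'A.~Alhambra \cite{SA} removed the logarithms, proved analyticity of the free energy, and obtained exponential clustering for exponentially decaying pair interactions. The criterion of \cite{M2} for strictly local observables needs a correlation bound $M(r)$ with $\sum rM(r)<\infty$, and the Berry--Esseen bound of \cite{CB} needs decay faster than $r^{-2}$. Combined with \cite{KK,SA}, they give the CLT for strictly local observables when $\eta>4$. Analyticity of the free energy does not close the gap, because $\Tr e^{-\beta H+zA}$ generates the distribution of $A$ only if $A$ commutes with $H$.

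In this article we prove the CLT and the KMS property under the sole assumption (\ref{eq:w}) below. It allows interactions among arbitrarily many spins, and it provides no rate of mixing. Instead of using such a rate, we switch on the interaction one dyadic length scale at a time. We show that each scale changes the variance by a relative amount proportional to its share of the surface energy. A second new ingredient is that, in a KMS state, the CLT is stable under mean square approximation of the observables.

Several tools come from elsewhere. Lemma \ref{lem:swap} adapts the method of \cite{KK}, which combines the quantum belief propagation of M.~Hastings \cite{Ha} with a doubled system. For classical chains, a renormalization group treatment of finite surface energy is due to M.~Cassandro and E.~Olivieri \cite{CO}. The conditioning argument in Proposition \ref{pro:var} is in the spirit of K.~Marton \cite{Ma}. Condition (\ref{eq:MW}) is modelled on that of M.~Maxwell and M.~Woodroofe \cite{MW}.

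\medskip
We now state the results. Let $\calA$ be the UHF algebra of a chain of spins of finite dimension indexed by $\bfZ$. We write $\calA_\Lambda$ for the subalgebra of $\Lambda\subset\bfZ$, $\calA_{loc}$ for the strictly local elements, and $\tau_x$ for the shift. For $Q\in\calA$, let $\norm{Q}^{(n)}$ be the distance from $Q$ to $\calA_{[-n,n]}$.

\medskip\noindent{\bf Time Evolution and Gibbs States}\par\noindent
An interaction assigns to each finite $X\subset\bfZ$ a selfadjoint $\psi(X)\in\calA_X$, with $\tau_x(\psi(X))=\psi(X+x)$. Put $\diam X=\max X-\min X$ and $H_\Lambda=\sum_{X\subset\Lambda}\psi(X)$. Our assumption is
\begin{equation}\label{eq:w}
w(\psi)=\sum_{\min X\le0<\max X}\norm{\psi(X)}=\sum_{\min X=0}\diam X\,\norm{\psi(X)}<\infty .
\end{equation}
We use the following known consequences of (\ref{eq:w}); see \cite{Ar,Ki} and \cite[Theorems 6.2.6 and 6.2.47]{BR}. As $\Lambda=[-M,M]$ increases, $e^{itH_\Lambda}Qe^{-itH_\Lambda}$ converges in norm and defines a strongly continuous group $\alpha_t$ commuting with the shift. For each $\beta>0$ this group has exactly one $\beta$-KMS state $\varphi$. Hence $\varphi$ is translationally invariant and is the limit of the local Gibbs states.

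\medskip\noindent{\bf Central Limit Theorem}\par\noindent
For selfadjoint $Q\in\calA$ set
$$Q_{<N>}=\frac1{\sqrt{2N+1}}\sum_{|x|\le N}(\tau_x(Q)-\varphi(Q)),\qquad
\fl{Q}=\limsup_{N\to\infty}\varphi(Q_{<N>}^2)^{1/2}.$$
\begin{df}
Let $\calF_0$ be the real span of the elements $\alpha_t(Q)$, with $t$ real and $Q=Q^*\in\calA_{loc}$. Let $\calF$ be the set of selfadjoint $Q\in\calA$ with $\inf_{R\in\calF_0}\fl{Q-R}=0$.
\end{df}
Since $\alpha_t$ preserves $\fl{\cdot}$, the real vector space $\calF$ is invariant under $\alpha_t$.

\begin{theorem}\label{th:var}
Assume (\ref{eq:w}) and let $\beta>0$.

(i) There is a constant $C$, depending only on $\beta w(\psi)$, such that $\varphi(Q_{<N>}^2)\le C\ell\norm{Q}^2$ for all $N$ and all selfadjoint $Q$ localized in an interval of $\ell$ sites.

(ii) $\calF$ contains every selfadjoint $Q$ with
\begin{equation}\label{eq:MW}
\sum_{n\ge1}n^{-1/2}\norm{Q}^{(n)}<\infty .
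\end{equation}

(iii) For $Q,R\in\calF$ the limit $\gamma(Q,R)=\lim_N\varphi(Q_{<N>}R_{<N>})$ exists, and $\fl{\alpha_t(Q)-Q}\to0$ as $t\to0$.
\end{theorem}
In particular $\calF$ contains the exponentially localized observables of \cite{M2} and the energy density $e_\psi=\sum_{\min X=0}\psi(X)$. Put $s(Q,R)=2\,{\rm Im}\,\gamma(Q,R)$.

\begin{theorem}\label{th:clt}
Assume (\ref{eq:w}) and let $\beta>0$. For all $Q_1,\dots,Q_r\in\calF$,
\begin{equation}\label{eq:clt}
\lim_{N\to\infty}\varphi\big(e^{i(Q_1)_{<N>}}\cdots e^{i(Q_r)_{<N>}}\big)
=\exp\Big(-\frac12\gamma\Big(\sum_kQ_k,\sum_kQ_k\Big)-\frac i2\sum_{k<l}s(Q_k,Q_l)\Big).
\end{equation}
\end{theorem}

\noindent{\bf Time Evolution of the Algebra of Fluctuation}\par\noindent
The algebra of normal fluctuation is the Weyl algebra over $\calF$ modulo the null space of $\fl{\cdot}$, with relations
$$W(Q)W(R)=e^{-is(Q,R)/2}\,W(Q+R).$$
The form $s$ may be degenerate. The right-hand side of (\ref{eq:clt}) is the value on $W(Q_1)\cdots W(Q_r)$ of the quasifree state $\tilde\varphi(W(Q))=e^{-\gamma(Q,Q)/2}$. Let $\calM$ be the von Neumann algebra generated in its GNS representation. Our main result is the following.

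\begin{theorem}\label{th:kms}
Assume (\ref{eq:w}) and let $\beta>0$. The formula $\tilde\alpha_t(W(Q))=W(\alpha_t(Q))$ defines a $\sigma$-weakly continuous group of automorphisms of $\calM$, and $\tilde\varphi$ is a $\beta$-KMS state for it.
\end{theorem}

In Section 5 we show that the weight $\diam X$ in (\ref{eq:w}) cannot be replaced by any weight of smaller order, and that (\ref{eq:MW}) cannot be relaxed. Section 2 contains localization estimates for nearest neighbour chains with arbitrary one-site terms. Section 3 carries out the summation over scales. The three theorems are proved in Section 4.

\section{Localization}

From now on we absorb $\beta$ into the interaction. In Sections 2 and 3 all Hilbert spaces are finite dimensional, a number $w\ge1$ is fixed, and $C,c>0$ denote constants depending only on $w$.

For Hermitian $K$ and $G$ put
$$p(K)=\log\Tr e^{-K},\qquad \rho_K=e^{-K-p(K)},\qquad \Gamma_K(G)=\max_\pm p(K\pm G)-p(K).$$
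We identify density matrices with states. The Duhamel product is
$$(A,B)_K=\int_0^1\Tr(\rho_K^{1-u}A^*\rho_K^uB)\,du .$$
The function $p$ is convex, decreasing and $1$-Lipschitz, and its Hessian is the Duhamel product of the centred directions. With $S$ the relative entropy, the Gibbs variational principle reads
\begin{equation}\label{eq:gibbs}
p(K-G)-p(K)=\max_\omega\{\omega(G)-S(\omega\Vert\rho_K)\}.
\end{equation}
The function $\Gamma_K$ is convex and $0\le\Gamma_K(G)\le\norm G$. Replacing $K$ by $K+V$ changes $\Gamma_K(G)$, $S(\omega\Vert\rho_K)$ and $\rho_K$ (in trace norm) by at most $2\norm V$.

\begin{lmm}\label{lem:cauchy}
Suppose $\Gamma_K(G_a)\le\kappa$ for $a=1,2,3$. Then $(G_a,G_a)_K\le2e^\kappa$. Moreover the derivatives of orders $1$ to $4$ of $p(K+\sum t_aG_a)$ are bounded near $t=0$, with a bound and a neighbourhood depending only on $\kappa$.
\end{lmm}
\begin{pf}
The function $Z(z)=e^{-p(K)}\Tr e^{-K-\sum z_aG_a}$ is entire, with $Z(0)=1$ and $\partial_a^2Z(0)=(G_a,G_a)_K$. The Trotter formula and H\"older's inequality give $|\Tr e^{A+iB}|\le\Tr e^A$ for Hermitian $A,B$. So by convexity $|Z|\le e^\kappa$ when $\sum|z_a|\le1$. Hence $|Z-1|\le1/2$ on a polydisc depending only on $\kappa$. Apply Cauchy's estimates to $Z$ and $\log Z$.
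\end{pf}

Our chains have sites $i\in\bfZ$ carrying spaces of arbitrary finite dimension, all but finitely many of dimension one. A {\em nearest neighbour chain} is a finite sum $H=\sum h_i+\sum v_i$ of Hermitian terms. The term $h_i$ acts on site $i$ and is arbitrary. The bond $v_i$ acts on sites $i,i+1$ and $\norm{v_i}\le w$. We first recall a Lieb--Robinson bound that does not involve the $h_i$ (cf.\ \cite{NRSS}).

\begin{lmm}\label{lem:LR}
Let $I$ be an interval and $I_r$ its $r$-neighbourhood. Suppose that the terms of a Hamiltonian $K$ which act on $I_r$ are one-site terms and bonds of norm at most $w$. Let $K_r$ be the sum of those contained in $I_r$. For $A$ localized in $I$,
$$\norm{e^{itK}Ae^{-itK}-e^{itK_r}Ae^{-itK_r}}\le2\norm A\,(4w|t|)^r/r!\,.$$
\end{lmm}
\begin{pf}
Let $\epsilon_r(t)$ be the left-hand side, and take $t\ge0$. If $v$ is the sum of the two bonds leaving $I_r$, Duhamel's formula gives $\epsilon_r(t)\le\int_0^t\norm{[v,e^{iuK}Ae^{-iuK}]}\,du$. As $v$ commutes with operators localized in $I_{r-1}$, this is at most $4w\int_0^t\epsilon_{r-1}(u)\,du$. Finally $\epsilon_0\le2\norm A$.
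\end{pf}

Take two copies of a nearest neighbour chain, with $H^{(2)}=H\otimes1+1\otimes H$. For an interval $J$, let $\Sigma_J$ be the unitary which exchanges the two copies on $J$.

\begin{lmm}\label{lem:swap}
Let $G$ be a Hermitian operator on the two copies and an auxiliary system. Suppose that $G$ acts trivially on all sites within distance $d$ of the endpoints of $J$. Then, whatever the norm of $G$,
$$|p(H^{(2)}+G)-p(H^{(2)}+\Sigma_JG\Sigma_J)|\le Ce^{-c\sqrt d}.$$
\end{lmm}
\begin{pf}
Removing the bonds at the ends of $J$ shows that the difference is at most $8w$, so we may take $d$ large. Call the $d$-neighbourhoods of the endpoints the corridors. If they meet, $G$ acts trivially on $J$ and there is nothing to prove. Otherwise mark $m$ bonds in each corridor, so that their $(\ell+1)$-neighbourhoods are disjoint and lie in the corridors. The numbers $m$ and $\ell$ are chosen at the end. Let $\hat v_j$ be the $2m$ marked bonds of the doubled chain, so that $\norm{\hat v_j}\le2w$, and put
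$$K_\theta=H^{(2)}+G-(1-\theta)\sum_j\hat v_j .$$

The function $f(t)=\frac2\pi\log\coth(\pi|t|/2)$ is a probability density with exponential tails and Fourier transform $\tanh(\lambda/2)/(\lambda/2)$. Put $y_j(\theta)=\int f(t)e^{itK_\theta}\hat v_je^{-itK_\theta}dt$. Comparing matrix elements in an eigenbasis of $K_\theta$ gives the belief propagation identity \cite{Ha}
$$\frac d{d\theta}e^{-K_\theta}=-\frac12\sum_j\big(y_je^{-K_\theta}+e^{-K_\theta}y_j\big).$$
Thus $e^{-K_1}=T(1)e^{-K_0}T(1)^*$, where $T'=-\frac12\sum_jy_jT$ and $T(0)=1$.

Define $y_j^{loc}$ like $y_j$, keeping only the terms of $K_\theta$ in the $\ell$-neighbourhood of the $j$th marked bond. Lemma \ref{lem:LR} gives $\norm{y_j-y_j^{loc}}\le Ce^{-c\ell}$. Solve $T_j'=-\frac12y_j^{loc}T_j$ with $T_j(0)=1$, and put $M_j=T_j(1)^*T_j(1)$. The $M_j$ have disjoint supports, do not depend on $G$, and are invariant under exchange of the copies. They satisfy $e^{-2w}\le M_j\le e^{2w}$. By Duhamel's formula, $\norm{T(1)-\prod_jT_j(1)}\le Cme^{2mw-c\ell}$. Since $\prod_jM_j\ge e^{-4mw}$, we obtain
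\begin{equation}\label{eq:M}
\Tr e^{-K_1}=\big(1+O(me^{8mw-c\ell})\big)\Tr\Big(e^{-K_0}\prod_jM_j\Big).
\end{equation}

Write $M_j=e^{-2w}+M_j'$, where $0\le M_j'\le(1-e^{-4w})M_j$, and expand the product. All the resulting traces are non-negative. The terms in which all marked bonds of one corridor carry $M_j'$ make up at most a fraction $2(1-e^{-4w})^m$ of the total.

In any other term, each corridor contains a marked bond carrying the scalar. Let $J'$ be the interval between two such bonds. Then $\Sigma_{J'}$ commutes with $K_0-G$ and with the remaining factors $M_j'$, and $\Sigma_{J'}G\Sigma_{J'}=\Sigma_JG\Sigma_J$. So this term is unchanged when $G$ is replaced by $\Sigma_JG\Sigma_J$.

The difference to be estimated is therefore $O((1-e^{-4w})^m+me^{8mw-c\ell})$. Take $\ell$ to be a large multiple of $m$, and $m$ the integer part of a small multiple of $\sqrt d$.
\end{pf}

\begin{cor}\label{cor:mix}
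Let $A$ be localized in $J$ and $B$ outside $J$, both at distance greater than $d$ from its endpoints. Then $|\rho_H(AB)-\rho_H(A)\rho_H(B)|\le Ce^{-c\sqrt d}\norm A\norm B$.
\end{cor}
\begin{pf}
We may take $A,B$ Hermitian of norm one. The function
$$g(t)=p(H^{(2)}+tAB\otimes1)-p(H^{(2)}+tB\otimes A)$$
satisfies $|g''|\le2$, and $|g|\le\delta=Ce^{-c\sqrt d}$ by Lemma \ref{lem:swap}. Hence $|g'(0)|\le C\sqrt\delta$.
\end{pf}

Now add to a single chain $H$ an uncoupled auxiliary system with Hamiltonian $h_*$. For Hermitian $G,G'$ on the combined system put
$$\bar G=G-(\rho_H\otimes{\rm id})(G),\qquad q_H(G,G')=(\bar G,\bar G')_{H+h_*},\qquad q_H(G)=q_H(G,G).$$

\begin{lmm}\label{lem:cum}
Let $H$ be a nearest neighbour chain. For each $i$ let $G_i$ act on site $i$ and the auxiliary system, with $\Gamma_{h_i+h_*}(G_i)\le1$. Then
\begin{equation}\label{eq:two}
|q_H(G_i,G_j)|\le Ce^{-c\sqrt{|i-j|}}.
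\end{equation}
If $V=\sum_lV_l$, where $V_l$ is Hermitian on sites $l,l+1$ and $\norm{V_l}\le\epsilon$, then for real $x_i$
\begin{equation}\label{eq:three}
\Big|\frac d{d\theta}\,q_{H+\theta V}\Big(\sum_ix_iG_i\Big)\Big|_{\theta=0}\le C\epsilon\sum_ix_i^2 .
\end{equation}
\end{lmm}
\begin{pf}
Put $K=H+h_*$. Removing the two bonds at $i$ gives $\Gamma_K(G_i)\le1+4w$. Restricting the maximum in (\ref{eq:gibbs}) to states $\rho_H\otimes\omega$ gives the same bound for $G_i-\bar G_i$. So $\Gamma_K(\bar G_i/2)\le1+4w$ by convexity.

Taking the partial trace over the chain shows the following.

\smallskip\noindent
$(*)$ If the chain $H$ is not coupled to the other systems, then $\bar G_i$ is orthogonal, for the Duhamel product, to every operator acting trivially on this chain.

\smallskip
In particular the dependence of the centring on $\theta$ does not contribute to the derivative at $\theta=0$. Hence
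$$\frac d{d\theta}q_{H+\theta V_l}(G_i,G_j)\Big|_{\theta=0}=\epsilon\,\partial_1\partial_2\partial_3f(0),\qquad
f(t)=p(K+t_1\bar G_i+t_2\bar G_j+t_3V_l/\epsilon).$$
Let $D$ be the diameter of $\{i,j,l\}$. One of these three points is at distance at least $D/2$ from the other two. Add a second copy of the chain, and let $f^\sharp(t)$ be the value of $p$ when the perturbation at that point acts on the second copy. By Lemma \ref{lem:swap}, $|f+p(H)-f^\sharp|\le\delta=Ce^{-c\sqrt D}$ for all real $t$.

If $V_l$ was moved, $f^\sharp$ is the sum of a function of $(t_1,t_2)$ and a function of $t_3$. If $\bar G_i$ or $\bar G_j$ was moved, $(*)$ applied to the second copy gives $\partial_1\partial_2f^\sharp(0,0,t_3)=0$. In both cases $\partial_1\partial_2\partial_3f^\sharp(0)=0$.

By Lemma \ref{lem:cauchy}, the fourth derivatives of $f$ and $f^\sharp$ are bounded near $0$. A mixed difference quotient with small step $\eta$ therefore gives
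$$|\partial_1\partial_2\partial_3f(0)|\le C(\delta\eta^{-3}+\eta).$$
Optimizing in $\eta$ yields the bound $Ce^{-c\sqrt D}$, with a new $c$. Its sum over $l$ is at most $Ce^{-c\sqrt{|i-j|}}$, and (\ref{eq:three}) follows from $2|x_ix_j|\le x_i^2+x_j^2$. The same argument without $V_l$ proves (\ref{eq:two}).
\end{pf}

\section{Summation over Scales}

Let $B_{k,j}=[j2^k,(j+1)2^k)$ be the dyadic blocks. Fix numbers $w_k\ge0$ with $\sum_{k\ge0}w_k\le w$.

\begin{df}
A dyadic chain is a finite sum of Hermitian terms
$$H=\sum_ih_i+\sum_{k\ge0}\sum_jV_{k,j},$$
where $h_i$ acts on site $i$, $V_{k,j}$ acts on $B_{k,j}\cup B_{k,j+1}$, and $\norm{V_{k,j}}\le w_k$.
\end{df}
Let $H_{<k}$ be obtained from $H$ by deleting the $V_{k',j}$ with $k'\ge k$, and let $\calC_k$ be the class of chains with $H=H_{<k}$. For a block $B$, let $H_B$ be the sum of the terms whose assigned region lies in $B$, and put $\rho_B=\rho_{H_B}$. The following facts are immediate.

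\begin{itemize}
\item[(a)] A block is decoupled from its complement by deleting at most two terms of each scale, of total norm at most $2w$.
\item[(b)] If the blocks of length $2^k$ are regarded as sites, $H$ is again a dyadic chain. Its one-site terms are the $H_B$, and its new bounds $w_k$ still have sum at most $w$.
\item[(c)] On these new sites, $H_{<k}+\theta\sum_jV_{k,j}$ is a nearest neighbour chain for $0\le\theta\le1$. Its one-site terms $H_B$ belong to $\calC_k$.
\end{itemize}

\begin{pro}\label{pro:T1}
Let $H$ be a dyadic chain and $F=\sum F_i$. Suppose that $F_i$ is Hermitian on site $i$, that $\Gamma_{h_i}(F_i)\le1$, and that at most $n$ of the $F_i$ are non-zero. Then
\begin{equation}\label{eq:T1}
p(H-tF)\le p(H)+t\rho_H(F)+Cnt^2\qquad(|t|\le1/2).
\end{equation}
If moreover all $\norm{F_i}\le1$, then for every state $\omega$
\begin{equation}\label{eq:T1b}
|\omega(F)-\rho_H(F)|^2\le Cn\,S(\omega\Vert\rho_H).
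\end{equation}
\end{pro}
\begin{pf}
We use $q_H$ without an auxiliary system. Let $b_k\ge1$ be the least constant such that $q_H(F)\le b_kn$ for all $H\in\calC_k$ and all $F,n$ as in the statement. Lemma \ref{lem:cauchy} gives $b_0\le2e$.

For $|t|\le1/2$, convexity gives
$$p(h_i-tF_i)\ge p(h_i)-\tfrac12,\qquad p(h_i-tF_i\pm F_i/2)\le p(h_i)+1 .$$
Hence $\Gamma_{h_i-tF_i}(F_i/3)\le1$. If $H\in\calC_k$, then $H-tF\in\calC_k$ too, so $\partial_t^2p(H-tF)\le9b_kn$. Thus (\ref{eq:T1}) holds on $\calC_k$ with $C=9b_k/2$.

Let $H\in\calC_{k+1}$. For a block $B$ of length $2^k$ containing $n_B\ge1$ non-zero terms $F_i$, let $F_B$ be their sum and put
$$x_B=3\sqrt{b_kn_B},\qquad G_B=(F_B-\rho_B(F_B))/x_B .$$
The bound just proved, applied to $H_B\in\calC_k$, gives $\Gamma_{H_B}(G_B)\le1$. We integrate (\ref{eq:three}) along the path in (c) and obtain
$$|q_H(F)-q_{H_{<k}}(F)|\le Cw_k\sum_Bx_B^2\le Cw_kb_kn .$$
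Therefore $b_{k+1}\le(1+Cw_k)b_k$, and $\sup_kb_k\le C$. This proves (\ref{eq:T1}).

If $\norm{F_i}\le1$, then $\Gamma_{h_i-tF_i}(F_i)\le1$ for every real $t$, so (\ref{eq:T1}) holds for every real $t$. Now use (\ref{eq:gibbs}) and optimize in $t$ to get (\ref{eq:T1b}).
\end{pf}

This controls the Duhamel variance, which may be smaller than the true variance. To reach the latter we interpolate between the two. For an arbitrary operator $A$ and $E>0$ put $\tilde A=A-\rho_H(A)$ and
\begin{equation}\label{eq:qE}
q_H^E(A)=E\int_0^1e^{-Eu}\,\Tr(\rho_H^{1-u}\tilde A^*\rho_H^u\tilde A)\,du .
\end{equation}
Then $q_H^E(A)\to\rho_H(\tilde A^*\tilde A)$ as $E\to\infty$.

This form can be expressed through $q_H$. Take as auxiliary system ${\bf C}^2$, with matrix units $e_{ab}$ $(a,b=0,1)$, and put
$$h_*=Ee_{11},\qquad \hat A=\sqrt E\,(A\otimes e_{10}+A^*\otimes e_{01}).$$
A direct computation gives
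\begin{equation}\label{eq:anc}
q_H(\hat A)=\frac2{1+e^{-E}}\,q_H^E(A).
\end{equation}
The positivity of $Y^*Y$ for $Y=\sqrt Ee_{11}\pm A\otimes e_{10}$ gives $h_*\pm\hat A\ge-A^*A$. Hence $p(K+h_*\pm\hat A)\le p(K-A^*A)+\log2$ for any Hamiltonian $K$ on the space of $A$. Since $p(K+h_*)\ge p(K)$, we conclude that for every $E>0$
\begin{equation}\label{eq:adm}
p(K-A^*A)\le p(K)+1\quad\Longrightarrow\quad\Gamma_{K+h_*}(\hat A/2)\le1 .
\end{equation}

\begin{pro}\label{pro:var}
Let $H$ be a dyadic chain and $I$ an interval of $n$ sites. Let $A=\sum_{i\in I}A_i$, where $A_i$ acts on site $i$ and $\norm{A_i}\le1$. Then for all states $\omega$, all $k$ and all $E>0$,
\begin{align}
\omega(\tilde A^*\tilde A)&\le Cn\,(S(\omega\Vert\rho_H)+1),\label{eq:T2}\\
|q_H^E(A)-q_{H_{<k}}^E(A)|&\le Cn\sum_{j\ge k}w_j .\label{eq:cont}
\end{align}
\end{pro}
\begin{pf}
Let $a_k\ge1$ be the least constant such that $\rho_H(\tilde A^*\tilde A)\le a_kn$ for all $H\in\calC_k$ and all $A,n$ as in the statement. Clearly $a_0=1$. Suppose that $a_k$ is finite.

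\smallskip\noindent{\it Step 1: (\ref{eq:T2}) holds on $\calC_k$ with the constant $Ca_k$.}
Splitting $A$ into real and imaginary parts, we may assume that the $A_i$ are Hermitian. Fix $n_0$, and let $U\ge1$ be the least constant for which (\ref{eq:T2}) holds on $\calC_k$ for Hermitian $A_i$ and $n\le n_0$. It is at most $4n_0$.

Let $m$ be a large integer. For $n\le m$ the constant $4m$ will do. For $m<n\le n_0$, choose a power of two $\ell$ with $n/m\le\ell<2n/m$. At most $m+1$ blocks $B$ of length $\ell$ meet $I$. For these put
$$Y_B=\sum_{i\in B\cap I}(A_i-\rho_B(A_i)),\qquad Y=\sum_BY_B,\qquad D=S(\omega\Vert\rho_H)+1 .$$

We first estimate the off-diagonal terms of $Y^2$. Let $B\ne B'$. By (a) and the monotonicity of relative entropy, the restriction of $\omega$ to $B\cup B'$ has entropy at most $CD$ relative to $\rho_B\otimes\rho_{B'}$. Measure $Y_B$ in the state $\omega$. Let $\pi_y$ be the probability of the outcome $y$, and $\omega_y$ the conditional state on $B'$. Monotonicity again gives $\sum_y\pi_yS(\omega_y\Vert\rho_{B'})\le CD$. By (\ref{eq:T1b}) for the chain $H_{B'}$,
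$$|\omega(Y_BY_{B'})|=\Big|\sum_y\pi_y\,y\,\omega_y(Y_{B'})\Big|
\le\omega(Y_B^2)^{1/2}(C\ell D)^{1/2}\le\frac1m\omega(Y_B^2)+Cm\ell D .$$
Summing over pairs, we get
\begin{equation}\label{eq:off}
\omega(Y^2)\le2\sum_B\omega(Y_B^2)+Cm^3\ell D .
\end{equation}

For the diagonal terms, the definition of $U$ and (\ref{eq:gibbs}) show that $F_B=Y_B^2/(U\ell)$ satisfies $\Gamma_{H_B}(F_B)\le1$. Apply (\ref{eq:T1}) to the chain in (b), with $t=1/(2\sqrt m)$. Together with (\ref{eq:gibbs}) this gives
$$\sum_B\omega(Y_B^2)\le\sum_B\rho_H(Y_B^2)+CU\ell\sqrt m\,D .$$
The variance of $Y_B$ in $\rho_H$ is at most $a_k\ell$. Also $\rho_H(Y_B)^2\le C\ell$, by (a) and (\ref{eq:T1b}). Inserting these bounds in (\ref{eq:off}) yields
$$\omega(Y^2)\le CnD\,(a_k+m^2+Um^{-1/2}).$$
This holds for $\omega=\rho_H$ as well, and $\tilde A=Y-\rho_H(Y)$ satisfies $\tilde A^2\le2Y^2+2\rho_H(Y^2)$. Therefore $U\le C(a_k+m^2+Um^{-1/2})$. Choose $m$, depending only on $w$, so that the last term is at most $U/2$. Then $U\le Ca_k$, independently of $n_0$.

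\smallskip\noindent{\it Step 2: adding the scale $k$.}
Let $H\in\calC_{k+1}$. For a block $B$ of length $2^k$ with $n_B=|B\cap I|\ge1$ put
$$A_B'=(Ca_kn_B)^{-1/2}\sum_{i\in B\cap I}(A_i-\rho_B(A_i)),$$
with the constant of Step 1. Then $p(H_B-A_B'^*A_B')\le p(H_B)+1$ by (\ref{eq:gibbs}). By (\ref{eq:adm}), Lemma \ref{lem:cum} applies to $G_B=\hat A_B'/2$. The operator $\hat A$ differs from $\sum_B2(Ca_kn_B)^{1/2}G_B$ by an operator on the auxiliary system, which does not affect $q_H$. Integrating (\ref{eq:three}) along the path in (c) and using (\ref{eq:anc}), we obtain
\begin{equation}\label{eq:step}
|q_H^E(A)-q_{H_{<k}}^E(A)|\le Cw_ka_kn\qquad\mbox{for all }E>0 .
\end{equation}
Letting $E\to\infty$ gives $a_{k+1}\le(1+Cw_k)a_k$. So all $a_k$ are finite and $\sup_ka_k\le C$. Now Step 1 gives (\ref{eq:T2}), and summing (\ref{eq:step}) over the scales gives (\ref{eq:cont}).
\end{pf}

\section{Proof of Theorems \ref{th:var}, \ref{th:clt} and \ref{th:kms}}

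Partition $\bfZ$ into cells of length $\ell_0$. Regard the cells, intersected with $\Lambda$, as sites. Then $H_\Lambda$ is a dyadic chain, as follows. Terms $\psi(X)$ contained in one cell form the $h_i$. The other terms with $\diam X\le\ell_0$ form the $V_{0,j}$, whose norms are at most $w(\psi)$. For $k\ge1$, a term with $2^{k-1}\ell_0<\diam X\le2^k\ell_0$ is put into $V_{k,j}$, where $B_{k,j}$ contains $\min X$. We may thus take
$$w_0=w(\psi),\qquad w_k=2^k\ell_0\sum_{\substack{\min X=0\\2^{k-1}\ell_0<\diam X\le2^k\ell_0}}\norm{\psi(X)},\qquad\sum_kw_k\le3w(\psi).$$
Section 3 applies with $w=\max(1,3w(\psi))$. For $k\ge1$, $(H_\Lambda)_{<k}$ is the local Hamiltonian of $\psi$ truncated at diameter $2^{k-1}\ell_0$.

We let $\calA$ act on the GNS space $(\calH,\Omega)$ of $\varphi$, and define $L$ by $e^{itL}A\Omega=\alpha_t(A)\Omega$. For $A\in\calA_{loc}$ let $\mu_A$ be the spectral measure of $L$ in the vector $A\Omega$. Its Fourier transform is $\varphi(A^*\alpha_t(A))$, and the KMS condition gives $\int e^{-\lambda}d\mu_A(\lambda)=\varphi(AA^*)$. The corresponding finite volume measures converge weakly to $\mu_A$, by L\'evy's continuity theorem, and their integrals of $e^{-\lambda}$ are at most $\norm A^2$. Hence
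\begin{equation}\label{eq:eucl}
\Tr(\rho_{H_\Lambda}^{1-u}A^*\rho_{H_\Lambda}^uA)\longrightarrow\int e^{-u\lambda}d\mu_A(\lambda)\qquad(0\le u<1)
\end{equation}
boundedly. In particular $q^E_{H_\Lambda}(A)$ has a limit, which we denote by $q^E(A)$.

For $Q\in\calA$ put $X_n(Q)=n^{-1/2}\sum_{x=0}^{n-1}(\tau_x(Q)-\varphi(Q))$. Then $Q_{<N>}$ is a translate of $X_{2N+1}(Q)$.

\begin{lmm}\label{lem:spec}
Let $Q\in\calA_{[0,\ell)}$, not necessarily selfadjoint, and $X_n=X_n(Q)$.

(i) For each $n$, all large $\Lambda$ and all states $\omega$ of $\calA_\Lambda$,
$$\omega(X_n^*X_n)\le C\ell\norm Q^2(S(\omega\Vert\rho_{H_\Lambda})+1).$$
In particular $\varphi(X_n^*X_n)\le C\ell\norm Q^2$.

(ii) The measures $\mu_n=\mu_{X_n}$ converge weakly to a finite measure. In particular they are tight.
\end{lmm}
\begin{pf}
Sort the terms of $\sum_{x=0}^{n-1}\tau_x(Q)$ into three sums $A_0,A_1,A_2$, according to $\lfloor x/\ell\rfloor$ modulo $3$. Each $A_i$, and each $A_i+A_j$ with $i\ne j$, is a sum of one-site terms for a suitable partition into cells of length $3\ell$. These terms have norm at most $2\ell\norm Q$ and occupy an interval of at most $n/\ell+2$ sites. For $n\ge\ell$, (i) follows from (\ref{eq:T2}), because $\rho_{H_\Lambda}(X_n)\to0$ as $\Lambda$ increases. For $n<\ell$ it is trivial.

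Let $q^E_k$ be defined like $q^E$ for the interaction truncated at diameter $2^{k-1}\cdot3\ell$. The value of a quadratic form at $A_0+A_1+A_2$ is the sum of its values at the three $A_i+A_j$, minus the sum of its values at the three $A_i$. So (\ref{eq:cont}) gives
\begin{equation}\label{eq:unif}
\sup_{n,E}|q^E(X_n)-q_k^E(X_n)|\le C_Q\sum_{j\ge k}w_j .
\end{equation}

The truncated interaction is a nearest neighbour chain on any partition into sufficiently long cells. For large $|x|$ we can choose cells of bounded length so that $Q$ and $\tau_x(Q)$ each lie in one cell. By (\ref{eq:two}), (\ref{eq:anc}) and (\ref{eq:adm}), the real bilinear form of $q^E_k$ satisfies $\sum_x\sup_E|q_k^E(Q,\tau_x(Q))|<\infty$. Hence
$$q_k^E(X_n)=\sum_{|x|<n}(1-|x|/n)\,q_k^E(Q,\tau_x(Q))$$
converges as $n\to\infty$, uniformly in $E$. By (\ref{eq:unif}), so does $q^E(X_n)$.

Let $\mu$ be a vague limit point of $\mu_n$. The measures $(1+e^{-\lambda})\mu_n$ have bounded mass, by (i) for $Q$ and $Q^*$. Therefore
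$$\lim_nq^E(X_n)=E\int_0^1e^{-Eu}\int e^{-u\lambda}d\mu(\lambda)\,du .$$
By uniqueness of Laplace transforms this determines $\mu$. Since the convergence is uniform in $E$, we may let $E\to\infty$ and obtain $\lim_n\mu_n({\bf R})=\mu({\bf R})$. This proves (ii).
\end{pf}

\begin{pf}[Proof of Theorem \ref{th:var}]
Part (i) is contained in Lemma \ref{lem:spec}.

For (ii), choose selfadjoint $Q_k\in\calA_{[-2^k,2^k]}$ with $\norm{Q-Q_k}=\norm Q^{(2^k)}$. By (i),
$$\sup_N\norm{(Q_{k+1}-Q_k)_{<N>}\Omega}\le C2^{k/2}\norm Q^{(2^k)} .$$
This is summable in $k$ by (\ref{eq:MW}), so $\fl{Q-Q_k}\to0$.

For (iii), Lemma \ref{lem:spec}(ii) and polarization show that $\varphi(Q_{<N>}\alpha_t(R_{<N>}))$ converges to a continuous function of $t$ when $Q,R$ are local. This proves (iii) on $\calF_0$. It extends to $\calF$ by the Schwarz inequality.
\end{pf}

We shall use a standard fact of modular theory. For $A\in\calA$ and $a>0$ put $A^a=\sqrt{a/\pi}\int e^{-at^2}\alpha_t(A)\,dt$. This element is entire analytic. With ${\sf J}$ the modular conjugation,
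\begin{equation}\label{eq:mod}
e^{-L^2/4a}A\Omega=A^a\Omega=A'\Omega,\qquad A'={\sf J}\,\alpha_{i/2}((A^a)^*)\,{\sf J}\in\calA',\qquad\norm{A'}\le e^{a/4}\norm A .
\end{equation}

\begin{lmm}\label{lem:ui}
Let $X_n=X_n(\alpha_t(Q))$ with $Q=Q^*\in\calA_{loc}$.

(i) $X_n^2$ is uniformly integrable: $\sup_n\norm{X_n1_{\{|X_n|>\kappa\}}\Omega}\to0$ as $\kappa\to\infty$.

(ii) For each $\epsilon>0$ there is a bounded sequence $A_n'$ in the commutant $\calA'$ with $\norm{X_n\Omega-A_n'\Omega}\le\epsilon$.
\end{lmm}
\begin{pf}
Conjugating by $e^{itL}$, we may take $t=0$. Let $Y_n=\max(-\kappa,\min(X_n,\kappa))$ and $Z_n=X_n-Y_n$. Then $\pm\kappa Z_n\le X_n^2$. By Lemma \ref{lem:spec}(i) and (\ref{eq:gibbs}), $\Gamma_{H_\Lambda}(\kappa Z_n/C_Q)\le1$ for large $\Lambda$. Lemma \ref{lem:cauchy} and (\ref{eq:eucl}) now give
$$\int\frac{1-e^{-\lambda}}\lambda\,d\mu_{Z_n}(\lambda)\le C_Q\kappa^{-2},$$
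with a new constant. Let $P$ be the spectral projection of $L$ for $(-\infty,R]$, where $R>0$. The integrand is at least $1/(1+R)$ on this set, so $\norm{PZ_n\Omega}^2\le C_Q(1+R)\kappa^{-2}$. Since $Z_n^2\le Z_nX_n\le X_n^2$,
$$\norm{Z_n\Omega}^2\le\langle Z_n\Omega,X_n\Omega\rangle\le\norm{X_n\Omega}\big(\norm{PZ_n\Omega}+\norm{(1-P)X_n\Omega}\big).$$
The last term is uniformly small for large $R$, by tightness of $\mu_n$. Hence $\sup_n\norm{Z_n\Omega}\to0$ as $\kappa\to\infty$, which implies (i). Finally
$$\norm{X_n\Omega-Y_n^a\Omega}\le\norm{Z_n\Omega}+\norm{(1-e^{-L^2/4a})X_n\Omega}$$
is uniformly small for large $\kappa$ and $a$. So (ii) follows from (\ref{eq:mod}).
\end{pf}

\begin{lmm}\label{lem:loc}
Given $\epsilon,T>0$, there is $\ell$ such that the following holds for every interval $I$ of at least $\ell$ sites, with $\ell$-neighbourhood $I_\ell$.

(i) For unitary $A\in\calA_I$ and $|t|\le T$, $\alpha_t(A)$ is within $\epsilon$ of a unitary in $\calA_{I_\ell}$.

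(ii) $|\varphi(AB)-\varphi(A)\varphi(B)|\le\epsilon\norm A\norm B$ for $A\in\calA_I$ and local $B$ supported outside $I_\ell$.
\end{lmm}
\begin{pf}
Put $\ell=dr$ and take $\Lambda$ large. Regard as sites the interval $I$, then $d$ cells of length $r$ on each side of it, and the two remaining parts of $\Lambda$. Delete from $H_\Lambda$ the terms with $\diam X>r$ which are not contained in one site. What is left is a nearest neighbour chain with bonds of norm at most $w$. For this chain, Lemma \ref{lem:LR} and Corollary \ref{cor:mix} give (i) and (ii) with errors that tend to $0$ as $d\to\infty$, uniformly in $r$, $I$ and $\Lambda$.

The deleted terms have total norm at most
$$\delta=2(d+1)\sum_{\min X=0,\ \diam X>r}\diam X\,\norm{\psi(X)} .$$
They change the state by at most $2\delta$, and the evolved unitary by at most $2T\delta$. Choose first $d$ and then $r$ large, and let $\Lambda$ increase.
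\end{pf}

\begin{lmm}\label{lem:base}
Formula (\ref{eq:clt}) holds when $Q_k=\alpha_{t_k}(R_k)$ with $R_k=R_k^*\in\calA_{loc}$.
\end{lmm}
\begin{pf}
Put $U_k=e^{i\theta X_n(Q_k)}$ and $\chi_n(\theta)=\varphi(U_1\cdots U_r)$. We have
$$U_1\cdots U_r-1=\sum_k(U_k-1)+\sum_{k<l}(U_k-1)U_{k+1}\cdots U_{l-1}(U_l-1).$$
All error terms in the next estimates are uniform in $n$ as $\theta\to0$. Lemma \ref{lem:ui}(i) gives
$$\varphi(U_k-1)=-\tfrac12\theta^2\varphi(X_n(Q_k)^2)+o(\theta^2),\qquad(U_k^{\pm1}-1)\Omega=\pm i\theta X_n(Q_k)\Omega+o(\theta).$$
Lemma \ref{lem:ui}(ii) gives
$$\norm{(U_j-1)X_n(Q_l)\Omega}\le2\epsilon+\norm{A_n'}\,\norm{(U_j-1)\Omega},$$
so the left-hand side is $o(1)$. Consequently
\begin{equation}\label{eq:taylor}
\chi_n(\theta)=1-z_n\theta^2+o(\theta^2),\qquad z_n\to z=\frac12\sum_k\gamma(Q_k,Q_k)+\sum_{k<l}\gamma(Q_k,Q_l).
\end{equation}
The right-hand side of (\ref{eq:clt}) equals $e^{-z}$.

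We now use Bernstein's blocks. Fix $m$ and $\epsilon$, and take $\ell$ from Lemma \ref{lem:loc} with $T=\max|t_k|$. Fix $g$ larger than $3\ell$ plus the length of an interval supporting all $R_k$. Inside $[0,n)$ choose $m$ intervals of length $n'=\lfloor n/m\rfloor-g$, separated by gaps of length $g$. Put $\theta=\sqrt{n'/n}$.

The omitted sites change $X_n(R_k)$ by $O(n^{-1/2})$ in norm. So, up to an error tending to $0$ in norm, $e^{iX_n(Q_k)}$ is the product of $m$ commuting translates of $\alpha_{t_k}(e^{i\theta X_{n'}(R_k)})$. Replace each of these $rm$ factors by a local unitary, using Lemma \ref{lem:loc}(i). Factors belonging to different intervals then commute. Group them by interval, factorize the expectation by Lemma \ref{lem:loc}(ii), and undo the replacement. This gives
$$\limsup_n|\chi_n(1)-\chi_{n'}(\theta)^m|\le3rm\epsilon .$$
Since $\theta^2\to1/m$, (\ref{eq:taylor}) shows that $\limsup_n|\chi_{n'}(\theta)^m-e^{-z}|$ is bounded by a quantity independent of $\epsilon$ which vanishes as $m\to\infty$. Let $\epsilon\to0$ and then $m\to\infty$.
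\end{pf}

It remains to pass to sums and mean square limits. We have no norm bound on commutators of fluctuations in $\calF$. We use the commutant instead, together with an argument of Trotter--Kato type.

\medskip
\begin{pf}[Proof of Theorem \ref{th:clt}]
Let $(\tilde\calH,\tilde\Omega)$ be the GNS space of $\tilde\varphi$, and write $W(\theta Q)=e^{i\theta\Phi(Q)}$. We use the following elementary consequences of the Weyl relations and the formula for $\tilde\varphi$. The map $Q\mapsto\Phi(Q)\tilde\Omega$ is real linear and $\norm{\Phi(Q)\tilde\Omega}=\fl Q$. The map $Q\mapsto W(Q)$ is strongly continuous for $\fl{\cdot}$. Finally
\begin{equation}\label{eq:coh}
\Phi(Q)W(R)\tilde\Omega=W(R)(\Phi(Q)-s(Q,R))\tilde\Omega .
\end{equation}

Fix a free ultrafilter on the positive integers, and let $\calH^\infty$ be the corresponding ultrapower of $\calH$. A bounded sequence of vectors $\xi_N$ defines a vector $[\xi_N]\in\calH^\infty$. A bounded sequence of operators $A_N$ defines an operator $[A_N]$ on $\calH^\infty$.

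By a {\em word} we mean a sequence $A_N=\prod_ke^{i(Q_k)_{<N>}}$ with $Q_k$ as in Lemma \ref{lem:base}. We associate with it $A_\infty=\prod_kW(Q_k)$. Words are closed under products, adjoints and $\alpha_t$. The vectors $A_\infty\tilde\Omega$ are total in $\tilde\calH$, because $\calF_0$ is dense in $\calF$. By Lemma \ref{lem:base}, $A_\infty\tilde\Omega\mapsto[A_N\Omega]$ extends to an isometry, by which we identify $\tilde\calH$ with a subspace of $\calH^\infty$. On this subspace $[A_N]$ acts as $A_\infty$. It suffices to show that $[e^{iQ_{<N>}}]$ acts on $\tilde\calH$ as $W(Q)$ for every $Q\in\calF$, since this gives (\ref{eq:clt}) along every free ultrafilter.

\smallskip\noindent{\it Step 1.} We have
\begin{equation}\label{eq:one}
[Q_{<N>}\Omega]=\Phi(Q)\tilde\Omega\qquad(Q\in\calF).
\end{equation}
Indeed, for $Q=\alpha_t(R)$ with $R$ local, differentiate $[e^{i\theta Q_{<N>}}\Omega]=W(\theta Q)\tilde\Omega$ at $\theta=0$. This is permitted by Lemma \ref{lem:ui}(i). Both sides of (\ref{eq:one}) are linear in $Q$ and have norm at most $\fl Q$, so the identity extends to $\calF$.

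\smallskip\noindent{\it Step 2.} For a word $A$ and $a>0$ put
$$\xi=\sqrt{a/\pi}\int e^{-at^2}\,(\alpha_tA)_\infty\tilde\Omega\,dt .$$
For any linear combination $B$ of words, $\norm{A_N^a\Omega-B_N\Omega}\to\norm{\xi-B_\infty\tilde\Omega}$, by Lemma \ref{lem:base} and dominated convergence. Hence $[A_N^a\Omega]=\xi$.

By (\ref{eq:mod}), $A_N^a\Omega=A_N'\Omega$ for a bounded sequence $A_N'\in\calA'$. The operator $A'=[A_N']$ commutes with all words and maps $\tilde\Omega$ to $\xi$. It therefore leaves $\tilde\calH$ invariant. There it commutes with $W(R)$ for $R\in\calF_0$, and by continuity for $R\in\calF$. Thus $\xi$ is in the domain of $\Phi(Q)$, and by (\ref{eq:one})
\begin{equation}\label{eq:graph}
[Q_{<N>}A_N^a\Omega]=A'[Q_{<N>}\Omega]=A'\Phi(Q)\tilde\Omega=\Phi(Q)\xi .
\end{equation}

\smallskip\noindent{\it Step 3.} The vectors $\xi$ of Step 2 span a core for $\Phi(Q)$. Indeed, the span of the $W(R)\tilde\Omega$, $R\in\calF$, is a dense subspace of the domain which is invariant under $W(\theta Q)$, so it is a core. By (\ref{eq:coh}), $R\mapsto W(R)\tilde\Omega$ is continuous for the graph norm, so we may restrict to $R\in\calF_0$. For such $R$, the map $t\mapsto W(\alpha_t(R))\tilde\Omega$ is bounded and continuous for the graph norm, by Theorem \ref{th:var}(iii). Letting $a\to\infty$ proves the claim.

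\smallskip\noindent{\it Step 4.} By (\ref{eq:graph}), $[(Q_{<N>}\pm i)^{-1}]$ maps $(\Phi(Q)\pm i)\xi$ to $\xi$. By Step 3 it therefore acts on $\tilde\calH$ as $(\Phi(Q)\pm i)^{-1}$. By the Stone--Weierstrass theorem, $[f(Q_{<N>})]$ acts as $f(\Phi(Q))$ for every $f\in C_0({\bf R})$. Taking $f(x)=e^{ix}/(x+i)$, we see that $[e^{iQ_{<N>}}]$ agrees with $W(Q)$ on the range of $(\Phi(Q)+i)^{-1}$. This range is dense in $\tilde\calH$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th:kms}]
Since $\alpha_t$ preserves $\gamma$, the formula $U_tW(Q)\tilde\Omega=W(\alpha_t(Q))\tilde\Omega$ defines a unitary group which fixes $\tilde\Omega$ and implements $\tilde\alpha_t$. It is strongly continuous by Theorem \ref{th:var}(iii).

We restore $\beta$ and use \cite[Proposition 5.3.12]{BR}. It states that the $\beta$-KMS condition is equivalent to
$$\int f(t)\,\varphi(A\alpha_t(B))\,dt=\int f(t+i\beta)\,\varphi(\alpha_t(B)A)\,dt$$
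for all $A,B$ and all $f$ whose Fourier transform is smooth with compact support. Take $A=e^{iQ_{<N>}}$ and $B=e^{iR_{<N>}}$ with $Q,R\in\calF$. Theorem \ref{th:clt} and dominated convergence give the same identity for $\tilde\varphi$, $\tilde\alpha_t$, $W(Q)$ and $W(R)$. The Weyl operators span a $*$-algebra, so the identity extends to $\calM$ by Kaplansky's density theorem.
\end{pf}

\section{Remarks}

For the Ising ferromagnet with couplings $r^{-2}$ there is spontaneous magnetization at low temperature \cite{FS}. The CLT then fails in the symmetric mixture of the plus and minus states. So the range $\eta>2$ cannot be enlarged. The next result shows more precisely that (\ref{eq:w}) and (\ref{eq:MW}) are the exact thresholds.

We take spin $1/2$ and $\beta=1$. Let $\sigma_x$ be the diagonal Pauli matrix at $x$, and put $M_n=\sigma_0+\dots+\sigma_{n-1}$. An equilibrium state is a translationally invariant state $\omega$ which maximizes the mean entropy minus $\omega(e_\psi)$.

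\begin{pro}
(i) Let $g\ge1$ and $g(n)=o(n)$. There is a diagonal interaction with
$$\sum_{\min X=0}g(\diam X)\norm{\psi(X)}<\infty$$
whose time evolution exists, and such that the distributions of $(\sigma_0)_{<N>}$ are not tight in any equilibrium state. At least one of these states is a KMS state.

(ii) Let $\psi=0$, and let $a_n$ decrease to $0$ with $\sum n^{-1/2}a_n=\infty$. There is a selfadjoint $Q$ with $\norm Q^{(n)}\le a_n$ and $\varphi(Q_{<N>}^2)\to\infty$.
\end{pro}
\begin{pf}
(i) We construct diagonal finite range interactions $\psi_k$, invariant under the global spin flip, starting from $\psi_0=0$. Given $\psi_{k-1}$, let $P(h)$ be its pressure in an external field $h$, and $\nu_h$ the unique equilibrium state. By the classical transfer matrix theory \cite{Ru}, $P$ is even and analytic, $P'(h)=\nu_h(\sigma_0)$, and $\chi=P''(0)>0$. By Theorem \ref{th:var}(i), the variance of $M_n$ in $\nu_h$ is $O(n)$ uniformly in $h$.

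Put $F=\min(1,|M_n|/(k\sqrt n))$ and $h=a/\sqrt n$. Since $\nu_h(M_n)=(\chi a+o(1))\sqrt n$, Chebyshev's inequality lets us fix $a$ so that $\nu_h(F)\ge0.9$ for all large $n$. Let ${\cal G}$ be the mean entropy minus the mean energy for $\psi_{k-1}$. Then ${\cal G}\le P(0)$, and for large $n$
$${\cal G}(\nu_h)=P(h)-hP'(h)\ge P(0)-2\chi a^2/n .$$
Put $\kappa=20\chi a^2$. Define $\psi_k$ by adding to $\psi_{k-1}$ the terms $-(\kappa/n)\tau_x(F)$ on the intervals $[x,x+n)$. Its equilibrium state $\omega_k$ satisfies
$${\cal G}(\omega_k)+\frac\kappa n\,\omega_k(F)\ge{\cal G}(\nu_h)+\frac\kappa n\,\nu_h(F),$$
whence $\omega_k(F)\ge0.8$. So $|M_n|\ge k\sqrt n/2$ has probability at least $0.6$. By symmetry, each of the two events $\pm M_n\ge k\sqrt n/2$ has probability at least $0.3$.

The number $\kappa$ does not depend on $n$. We choose $n=n_k$ odd and so large that $g(n-1)\kappa/n$ and $\kappa/\sqrt n$ are below $2^{-k}$. Then $\psi=\lim\psi_k$ satisfies the required bound.

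By upper semicontinuity of the mean entropy, all equilibrium states of $\psi$ are weakly close to $\omega_k$ if $\norm{e_\psi-e_{\psi_k}}$ is small enough. So if $n_k$ grows fast enough, every equilibrium state of $\psi$ gives probability at least $1/4$ to both events, for every $k$. This excludes tightness, whatever the centring.

Finally, for local $A$, the commutators of $A$ with the terms added at step $k$ have total norm at most $C_A\kappa/\sqrt{n_k}\le C_A2^{-k}$. All terms commute with each other. So the time evolution of $\psi$ exists and is the strong limit of those of the $\psi_k$. Any limit point of the $\omega_k$ is then both an equilibrium state and a KMS state \cite[Proposition 5.3.25]{BR}.

(ii) Put $d_k=a_{2^k}-a_{2^{k+1}}$ and $Q=\sum_{k\ge0}d_k\,{\rm sgn}(M_{2^k})$. Then $\norm Q^{(n)}\le a_n$. In the tracial state all $\varphi(Q\sigma_x)$ are non-negative, and
$$\sum_x\varphi(Q\sigma_x)=\sum_kd_k\,\varphi(|M_{2^k}|)\ge c\sum_k2^{k/2}d_k=\infty .$$
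Hence $\varphi(Q_{<N>}(\sigma_0)_{<N>})\to\infty$, while $\varphi((\sigma_0)_{<N>}^2)=1$. The Schwarz inequality finishes the proof.
\end{pf}

Two questions remain open. The uniqueness theorem of \cite{Ar,Ki} also applies when the surface energy is bounded only through cancellations among the terms $\psi(X)$, so that (\ref{eq:w}) fails. Our theorems do not cover that case. Also, we have not determined whether the strictly local observables alone are dense in $\calF$ for every interaction satisfying (\ref{eq:w}).

\end{document}
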